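# Optimal boundedness theorems for linear and $p$-growth Kolmogorov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove boundedness up to the boundary for subsolutions of Kolmogorov equations with rough diffusion of $p$-growth. The result holds for every $1<p<\infty$, every hypoelliptic drift matrix and every open set. The lower-order terms lie in scale-critical Lorentz spaces, and for linear equations none of these spaces can be enlarged within the Lorentz scale. This strengthens a theorem of Hou and answers two questions from his paper. We also determine the exact range of $p$ for which all finite-energy subsolutions are locally bounded, improving a theorem of Dietert, Niebel and Zacher.

## 1. Introduction

### 1.1 Notation

Write $x=(v,y)\in\mathbb R^m\times\mathbb R^{N-m}$, where $1\le m\le N$. The operators $\nabla$, $\operatorname{div}$, $\Delta$ and the $p$-Laplacian $\Delta_p$ act **on $v$ only**. The full gradient is $\nabla_x$. For a real $N\times N$ matrix $B$ put
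$$Y=\partial_t-Bx\cdot\nabla_x .$$
Let $V_{-1}=\{0\}$, $V_0=\mathbb R^m\times\{0\}$, and $V_{j+1}=V_j+BV_j$ for $j\geq0$. We assume only the Kalman condition: $V_j=\mathbb R^N$ for some $j$. It is equivalent to the hypoellipticity of $Y-\Delta$.

Set $m_j=\dim V_j-\dim V_{j-1}$. For $1<p<\infty$ define
$$Q=\sum_j(2j+1)m_j,\qquad D=1+\sum_j jm_j,\qquad n=Q+2=N+2D,\qquad s=\frac{pn}{N+pD}.$$
Then $1<s<n$, and $s=2$ when $p=2$. We call $B$ *homogeneous* if its only nonzero blocks are subdiagonal blocks of size $m_j\times m_{j-1}$ and rank $m_j$.

The Lorentz quasi-norm is
$$\|F\|_{P,R}=\Big(\int_0^\infty \big(\ell\,|\{|F|>\ell\}|^{1/P}\big)^R\,\frac{d\ell}{\ell}\Big)^{1/R},$$
with a supremum when $R=\infty$. We abbreviate $[F]=\|F\|_{n/s,\,1/(s-1)}^{1/(s-1)}$.

### 1.2 Previous results

**Global boundedness.** Hou [1, Theorem 1] considers the equation
$$Yu=\operatorname{div}(\mathbf a\nabla u+\mathbf b u+\mathbf f)+\mathbf c\cdot\nabla u+du+g \tag{1}$$
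with $\mathbf a$ bounded, symmetric and uniformly elliptic. The matrix $B$ is homogeneous and $N\ge2$. The domain is a bounded product $\mathcal V\times\mathcal U\times(0,T)$, with $\partial\mathcal V$ Lipschitz and $\partial \mathcal U$ of class $C^{1,1}$.

Let $M$ be the supremum of $u_+$ over the initial, velocity and inflow boundaries. Hou proves that subsolutions satisfy $\sup u\le C\max\{1,M\}$ if, for some $\tilde q>n/2$, one of the following holds:

- $\mathbf b,\mathbf c,\mathbf f\in L^{2\tilde q}$ and $d,g\in L^{\tilde q}$;
- $\mathbf c\in L^n$, $d,g\in L^{\tilde q}$ and $\mathbf b=\mathbf f=0$.

He notes that his method does not reach $\mathbf c\in L^n$ when $\mathbf b$ or $\mathbf f$ is present. He asks whether the theory extends to general hypoelliptic $B$, and whether it extends to operators of $p$-Laplace type.

**Local boundedness.** For linear equations this goes back to Pascucci and Polidoro [3], and to [4] for non-homogeneous $B$. Unbounded lower-order terms are treated in [5, 6]. Results that use a sign condition on the divergence of a drift, such as [5], are of a different kind from ours.

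For $p\neq2$, the best result I know is due to Dietert, Niebel and Zacher [2, Theorem 1.1]. It concerns the kinetic operator $Y=\partial_t+v\cdot\nabla_y$, where $N=2m$ and $Q=4m$, without lower-order terms. They prove that nonnegative finite-energy subsolutions are locally bounded if
$$2-\frac{2}{3m+2}<p<2+\frac2m. \tag{2}$$

**Critical coefficients.** Auscher [7] constructs weak solutions and fundamental solution operators for linear kinetic equations with critical lower-order terms, and leaves kernel estimates to later work. For linear elliptic equations, the optimal Lorentz conditions for boundedness are given by Sakellaris [8].

### 1.3 Subsolutions

Let $\mathcal O\subset\mathbb R^N\times(0,T)$ be any open set, and let $S=\mathbb R^N\times(-\infty,T)$. A *weak subsolution* is a function $u\in L^1_{\rm loc}(\mathcal O)$ with $\nabla u\in L^p_{\rm loc}$ and
$$Yu\le \operatorname{div}A+H\quad\text{in }\mathcal D'(\mathcal O).$$
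Here $A,H\in L^1_{\rm loc}$ may depend on $u$ in any way.

Natural trace estimates can fail for these equations [9], so we express the boundary condition without traces. For $M\ge0$, let $\mathcal C_M$ be the set of smooth $\Phi$ that vanish on $(-\infty,M]$ and satisfy $0\le\Phi''\in C_c^\infty((M,\infty))$.

**Definition.** Extend $u$ by $M$, and $A,H$ by $0$, to $S\setminus\mathcal O$. A weak subsolution is an *$M$-subsolution* if the following two conditions hold.

(i) There is $\delta\in(0,1)$ such that, whenever $M<k<l<\infty$,
$$(u-k)_+\in L^1(S),\qquad \nabla(u-k)_+\in L^p(S),$$
$$A\in L^1(\{u>k\})\cap L^{p'}(\{k<u<l\}),\qquad H\in L^{1/(1-\delta)}(\{u>k\}).$$

(ii) For every $\Phi\in\mathcal C_M$,
$$Y\Phi(u)\le\operatorname{div}(\Phi'(u)A)-\Phi''(u)A\cdot\nabla u+\Phi'(u)H\quad\text{in }\mathcal D'(S). \tag{3}$$

Inside $\mathcal O$, inequality (3) is the chain rule. Its validity across $\partial\mathcal O$ expresses that $u\le M$ on the part of the boundary where data are prescribed. Lemma 4 gives a criterion for this in arbitrary open sets, and shows that Hou's subsolutions are $M$-subsolutions. The quantities in (i) do not enter the final estimate.

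### 1.4 New results

**Theorem 1 (global bound).** Let $1<p<\infty$, let $B$ satisfy the Kalman condition, and let $u$ be an $M$-subsolution in $\mathcal O$. Suppose that, a.e. on $\{u>M\}$,
$$\begin{aligned}
A\cdot\nabla u&\ge\lambda|\nabla u|^p-(bu+f)^s,\\
|A|^{p'}&\le\Lambda|\nabla u|^p+(bu+f)^s,\\
H&\le c\,|\nabla u|^{p/s'}+d\,u^{s-1}+g,
\end{aligned}\tag{4}$$
where $\lambda,\Lambda>0$ and the nonnegative functions $b,c,d,f,g$ satisfy
$$b,f\in L^{n,1},\qquad d,g\in L^{n/s,\,1/(s-1)},\qquad c\in L^{n,q}\ \text{ for some }q<\infty .$$
Then
$$\operatorname*{ess\,sup}_{\mathcal O}u\le M+C\Big(\|f\|_{n,1}+[g]+M\big(\|b\|_{n,1}+[d]\big)\Big). \tag{5}$$
The constant depends only on $m,B,T,p,q,\lambda,\Lambda$ and on upper bounds for $\|b\|_{n,1}$, $\|c\|_{n,q}$ and $[d]$. It is independent of $\mathcal O$. For homogeneous $B$ it is also independent of $T$.

No smallness or divergence condition is imposed. The powers in (4) are those for which the norms of $b,c,d$ are invariant under the two-parameter scaling of $Yu=\Delta_pu$ described in Section 2.

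For the linear equation (1) take $p=s=2$; the matrix $\mathbf a$ need not be symmetric. Theorem 1 gives, for every $\mathbf c\in L^{Q+2,q}$ with $q<\infty$,
$$\operatorname{ess\,sup}u\le M+C\Big(\|\mathbf f\|_{Q+2,1}+\|g_+\|_{\frac{Q+2}2,1}+M\|\mathbf b\|_{Q+2,1}+M\|d_+\|_{\frac{Q+2}2,1}\Big).$$
On bounded sets, $L^{r}\subsetneq L^{P,1}$ for $r>P$. Hence this contains both cases of Hou's theorem, and it reaches the critical exponent in all five terms simultaneously.

**Theorem 2 (sharpness).** Fix any $B$ satisfying the Kalman condition.

(a) Let $1<p<\infty$. Increase the second Lorentz index of any one of $b,f,d,g$. Then there is an $M$-subsolution in a bounded cylinder that is unbounded above and satisfies (4) with the other four coefficients equal to zero.

(b) For $p=2$, there is an unbounded $0$-subsolution of $Yu\le\Delta u+c|\nabla u|$ with $c\in L^{n,\infty}$.

**Theorem 3 (exact range for local boundedness).** Let $1<p<\infty$, and let $B$ satisfy the Kalman condition. Consider weak subsolutions of $Yu\le\operatorname{div}A$ in an open subset of $\mathbb R^{N+1}$, with
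$$A\cdot\nabla u\ge\lambda|\nabla u|^p,\qquad |A|\le\Lambda|\nabla u|^{p-1},\qquad u\in L^{\max\{2,p\}}_{\rm loc}.$$
All of them are locally bounded above if
$$\frac{2N}{N+2}\le p\le 2+\frac4{Q-N}, \tag{6}$$
with no upper restriction when $Q=N$. For every other $p>1$, there is a nonnegative subsolution of $Yu\le\Delta_pu$, with $u\in L^\infty_tL^2_x$ and $u,\nabla u\in L^p$, that is not locally bounded.

In the kinetic case, (6) reads $2-\frac2{m+1}\le p\le2+\frac2m$. This strictly contains (2); a relaxation in the local setting was anticipated in [2]. The counterexamples in Theorems 2(b) and 3 are subsolutions, and we do not claim them for solutions.

### 1.5 Method

We compare a truncation of $u$ with the semigroup of $Y-a\Delta$, choosing the viscosity $a$ separately for each range of values of $u$. The result, Lemma 6, has the form of the isocapacitary inequality for the elliptic $s$-Laplacian in dimension $n$.

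Comparison with a constant-coefficient kernel comes from [3], and its use with $L^1$ sources from [1, 10]. We also use Maz'ya's truncation method [11], the pseudo-Poincaré approach to Sobolev inequalities [12], and intrinsic scaling [13, 2].

In Sections 2–4, constants depend only on $m,B,T,p,\lambda,\Lambda$ unless stated otherwise. They remain valid when $T$ is decreased.

## 2. Preliminaries

### Scaling

We follow the standard argument of [14]. Let $\pi_j$ be the orthogonal projection onto $V_j\cap V_{j-1}^\perp$, and set $G_\tau=\sum_j\tau^j\pi_j$. Since $BV_j\subset V_{j+1}$, the matrix
$$B_\tau:=\tau G_\tau^{-1}BG_\tau=\sum_{i\le j+1}\tau^{1+j-i}\pi_iB\pi_j$$
is a polynomial in $\tau$.

It satisfies the Kalman condition for every $\tau\ge0$. For $\tau>0$ this follows by similarity. For $\tau=0$ it holds because $\pi_{j+1}B$ maps the range of $\pi_j$ onto that of $\pi_{j+1}$. By compactness, the matrices
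$$\Gamma_\tau=\int_0^1e^{\sigma B_\tau}\pi_0e^{\sigma B_\tau^{\mathsf T}}d\sigma$$
are bounded and uniformly positive definite for $0\le\tau\le T$.

A change of variables gives
$$\mathsf C(\tau):=\int_0^\tau e^{\sigma B}\pi_0e^{\sigma B^{\mathsf T}}d\sigma=\tau G_\tau\Gamma_\tau G_\tau.$$
Therefore
$$\det\mathsf C(\tau)\ge C^{-1}\tau^Q,\qquad \|\pi_0\mathsf C(\tau)^{-1}\pi_0\|\le C\tau^{-1}\qquad(0<\tau\le T). \tag{7}$$
If $B$ is homogeneous, then $B_\tau=B$ and $\operatorname{tr}B=0$. In that case no constant in Sections 2–4 depends on $T$.

For the examples we use the rescaling
$$u(x,t)=h\,U\big(r^{-1}G_\tau^{-1}x,\,(t-t_0)/\tau\big),\qquad \tau=h^{2-p}r^p. \tag{8}$$
It multiplies volumes by $\mu=r^N\tau^D$. With $Y_\tau=\partial_t-B_\tau x\cdot\nabla_x$, we have
$$Yu=\frac h\tau Y_\tau U,\qquad \Delta_pu=\frac h\tau\Delta_pU,\qquad \Big(\frac hr\Big)^p=h^s\mu^{-s/n},\qquad \frac h\tau=h^{s-1}\mu^{-s/n}. \tag{9}$$

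### Mollification and the chain rule

The substitutions $(x,t)\mapsto(x-e^{-tB}\zeta,\,t-\sigma)$ preserve measure and commute with both $Y$ and $\nabla$. Take a standard mollifier $\rho_\varepsilon$ supported in $\{|\zeta|<\varepsilon,\ 0<\sigma<\varepsilon\}$, and put
$$w_\varepsilon(x,t)=\iint\rho_\varepsilon(\zeta,\sigma)\,w(x-e^{-tB}\zeta,t-\sigma)\,d\zeta\, d\sigma .$$
This operation produces smooth functions, commutes with $Y$ and $\nabla$, and does not increase $L^1$ norms or total variations. If $w\in L^r_{\rm loc}$ with $1\le r<\infty$, then $w_\varepsilon\to w$ in $L^r_{\rm loc}$.

Let $u$ be a weak subsolution with $A\in L^{p'}_{\rm loc}$. Locally, $Yu_\varepsilon\le\operatorname{div}A_\varepsilon+H_\varepsilon$ holds pointwise. Multiply by $\Phi'(u_\varepsilon)\ge0$ and let $\varepsilon\to0$. Since $A_\varepsilon\cdot\nabla u_\varepsilon\to A\cdot\nabla u$ in $L^1_{\rm loc}$, we obtain (3) in $\mathcal D'(\mathcal O)$. We call this the *interior chain rule*.

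### The boundary condition

**Lemma 4.** (a) Let $u$ be a weak subsolution with $u,\nabla u\in L^p(\mathcal O)$, $A\in L^{p'}(\mathcal O)$ and $H\in L^r(\mathcal O)$ for some $r>1$. Suppose there are Lipschitz functions $0\le\eta_i\le1$, compactly supported in $\mathcal O$ and tending to $1$ a.e. in $\mathcal O$, such that
$$\int_{\mathcal O}\Big((u-k)_+(Y\eta_i)_++(u-k)_+^p|\nabla\eta_i|^p\Big)\to0\quad\text{for every }k>M.$$
Then $u$ is an $M$-subsolution.

(b) The subsolutions in [1, Theorem 1] are $M$-subsolutions, with the same $M$.

Only the positive part of $Y\eta_i$ occurs in (a). Thus nothing is required at $t=T$ or on the outflow boundary of a product domain.

*Proof.* (a) For $k>M$, the set $\{u>k\}$ has finite measure, and $\nabla(\eta_i(u-k)_+)\to1_{\{u>k\}}\nabla u$ in $L^p(S)$. This gives (i).

For $\Phi\in\mathcal C_M$, the interior chain rule gives, in $\mathcal D'(S)$,
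$$Y(\eta_i\Phi(u))\le\operatorname{div}(\eta_i\Phi'(u)A)+\eta_i\big(\Phi'(u)H-\Phi''(u)A\cdot\nabla u\big)+\Phi(u)(Y\eta_i)_++\Phi'(u)|A||\nabla\eta_i| .$$
We have $\Phi(u)+\Phi'(u)\le C_\Phi(u-k)_+$ for some $k>M$. Hence the last two terms tend to $0$ in $L^1$, and (ii) follows.

(b) In Hou's setting $u,\nabla u\in L^2$, and all coefficients lie in $L^r$ for some $r>2$. Moreover $(u-k)_+$ has zero trace on $\partial\mathcal V$ for $k>M$. This gives (i).

Hou's renormalization lemma [1, Lemma 2.6] applies to convex nondecreasing $\Phi$ with $\Phi'\in W^{1,\infty}$ and $\Phi'(u)=0$ on $\partial\mathcal V\times\mathcal U\times(0,T)$. It states that (3) holds against every $0\le\varphi\in C^1(\overline{\mathcal O})$, with the following terms added on the right:
$$\int_{\mathcal V\times\partial\mathcal U\times(0,T)}(Bx\cdot\mathbf n)\Phi(u)\varphi+\int_{\{t=0\}}\Phi(u)\varphi-\int_{\{t=T\}}\Phi(u)\varphi .$$
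For $\Phi\in\mathcal C_M$ these terms are nonpositive, because $u\le M$ at $t=0$ and where $Bx\cdot\mathbf n\ge0$. This is (ii). ∎

Hou also bounds the outflow trace, and (5) extends to that trace. Indeed, let $M'$ be the right side of (5) and take $\Phi\in\mathcal C_{M'}$ in his formula. All interior terms vanish, which forces $\Phi(u)=0$ where $Bx\cdot\mathbf n<0$.

## 3. A level-set inequality

**Lemma 5.** Let $w,\nabla w,\Psi\in L^1(S)$ and let $\Theta$ be a finite measure on $S$, all vanishing for $t<0$. Suppose that $Yw\le\operatorname{div}\Psi+\Theta$ in $\mathcal D'(S)$. Then, for all $r,\tau>0$,
$$\Big\|\big(w-C_0r^{-N}\tau^{-D}\|w\|_1\big)_+\Big\|_1\le C_0\Big(r\|\nabla w\|_1+\frac\tau r\|\Psi\|_1+\tau\|\Theta\|\Big). \tag{10}$$

*Proof.* By mollification and Fatou's lemma, we may assume that $w,\Psi,\Theta$ are smooth and bounded, with bounded derivatives.

Put $a=r^2/\tau$. The semigroup generated by $a\Delta+Bx\cdot\nabla_x$ is
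$$P_\sigma\phi(x)=(\mathfrak g_\sigma*\phi)(e^{\sigma B}x),$$
where $\mathfrak g_\sigma$ is the centred Gaussian density with covariance $2a\mathsf C(\sigma)$. By Cauchy–Schwarz, $\|\partial_e\mathfrak g_\sigma\|_1^2\le (2a\mathsf C(\sigma))^{-1}e\cdot e$ for every vector $e$. So (7) gives, for $0<\sigma\le T$,
$$\|P_\sigma\phi\|_1\le C\|\phi\|_1,\qquad\|P_\sigma\operatorname{div}\phi\|_1\le \frac{C\|\phi\|_1}{\sqrt{a\sigma}},\qquad\|P_\sigma\phi\|_\infty\le \frac{C\|\phi\|_1}{a^{N/2}\sigma^{Q/2}}.$$

We have $(Y-a\Delta)w\le F:=\operatorname{div}(\Psi-a\nabla w)+\Theta$. Duhamel's formula and the positivity of $P_\sigma$ give, for $0<\sigma\le\tau$,
$$w(t)\le P_\sigma w(t-\sigma)+\mathcal R(t),\qquad\mathcal R(t):=\int_0^\tau|P_\varsigma F(t-\varsigma)|\,d\varsigma .$$
Since $w$ and $F$ vanish at negative times, only semigroup times at most $T$ contribute, even if $\tau>T$.

Average over $\sigma\in(\tau/2,\tau)$. The first term becomes at most
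$$Ca^{-N/2}\tau^{-1-Q/2}\|w\|_1=Cr^{-N}\tau^{-D}\|w\|_1.$$
The second satisfies
$$\|\mathcal R\|_1\le C\sqrt{\tau/a}\,\big(\|\Psi\|_1+a\|\nabla w\|_1\big)+C\tau\|\Theta\|.$$
Substituting $a=r^2/\tau$ gives (10). ∎

Let $u$ be an $M$-subsolution and let $\Phi\in\mathcal C_M$. The right side of (3) minus the left side is a nonnegative Radon measure $\nu_\Phi$, supported in $\{t\ge0\}$.

Test it with $e^{t\operatorname{tr}B}\chi(t)\zeta(x/\rho)$. Here $\zeta$ is a cutoff equal to $1$ near $0$, and $\chi\geq0$ is nonincreasing and vanishes near $T$. The adjoint of $Y$ is $-Y+\operatorname{tr}B$, which annihilates $e^{t\operatorname{tr}B}$. The terms with derivatives of $\zeta$ vanish as $\rho\to\infty$ by dominated convergence, since $\Phi(u),\Phi'(u)A\in L^1$. The term with $\chi'$ has the favourable sign. Letting $\chi\uparrow1$ yields
$$\int e^{t\operatorname{tr}B}d\nu_\Phi+\int e^{t\operatorname{tr}B}\Phi''(u)A\cdot\nabla u\le\int e^{t\operatorname{tr}B}\Phi'(u)H_+ . \tag{11}$$

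The next lemma does not use the structure conditions (4).

**Lemma 6.** Let $u$ be an $M$-subsolution, let $M<k<l$, and put $h=l-k$. Suppose that $\mu>0$ satisfies $|\{u>k\}|\le\mu$ and $|\{u\ge l\}|\ge\mu/2$. Then
$$h^s\mu^{1-s/n}\le C\,\mathcal E(k,l),$$
where
$$\mathcal E(k,l)=\int_{\{k<u<l\}}\big(|\nabla u|^p+|A|^{p'}\big)+\int\min\{(u-k)_+,h\}\,H_+ .$$

*Proof.* Fix a smooth nondecreasing $\beta_0$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Fix also $\phi\in C_c^\infty((0,1))$ with $\phi\ge|\beta_0''|$. Put $\beta=h\beta_0((\cdot-k)/h)$.

Define $\Phi_2\in\mathcal C_M$ by $\Phi_2''=h^{-1}\phi((\cdot-k)/h)$, and let $\Phi_1=\Phi_2+\beta\in\mathcal C_M$. Then
$$\Phi_2''\le Ch^{-1}1_{(k,l)},\qquad\Phi_2'(u)+\beta'(u)\le Ch^{-1}\min\{(u-k)_+,h\}.$$
By (11), $\|\nu_{\Phi_2}\|\le C\mathcal E/h$.

Subtract the identities defining $\nu_{\Phi_1}$ and $\nu_{\Phi_2}$, and use $\nu_{\Phi_1}\ge0$. This shows that $w=\beta(u)$ satisfies $Yw\le\operatorname{div}\Psi+\Theta$ with
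$$\Psi=\beta'(u)A,\qquad\Theta=|\beta''(u)||A||\nabla u|+\beta'(u)H_++\nu_{\Phi_2}.$$

Let $\xi>0$ be any number with $\mathcal E\le\mu\xi^p$. By Hölder's inequality,
$$\|w\|_1\le h\mu,\qquad\|\nabla w\|_1\le C\mu\xi,\qquad\|\Psi\|_1\le C\mu\xi^{p-1},\qquad\|\Theta\|\le C\mu\xi^p/h .$$
Apply Lemma 5 with
$$r=\varepsilon h/\xi,\qquad\tau=\varepsilon^2h^2/\xi^p.$$
The right side of (10) is at most $C(\varepsilon+\varepsilon^2)h\mu$. Fix $\varepsilon$ so that this is at most $h\mu/8$.

Now $w=h$ on a set of measure at least $\mu/2$. If $C_0r^{-N}\tau^{-D}\mu\le\frac12$, the left side of (10) would be at least $h\mu/4$, a contradiction. Hence $r^N\tau^D\le2C_0\mu$, which means
$$h^n\le C\mu\,\xi^{N+pD}=C\mu\,\xi^{pn/s}.$$
Raise this to the power $s/n$ and let $\xi^p\downarrow\mathcal E/\mu$. ∎

**Dyadic levels.** Fix $k_0>M$ with $\mu_0:=|\{u>k_0\}|>0$. This measure is finite by (i). For $j\ge0$ define
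$$\mu_j=2^{-j}\mu_0,\qquad k_j=\min\{k\ge k_0:|\{u>k\}|\le\mu_j\},$$
$$h_j=k_{j+1}-k_j,\qquad\kappa_j=k_j-k_0,\qquad Z_j=\{k_j<u\le k_{j+1}\}.$$
The sets $Z_j$ partition $\{u>k_0\}$ up to a null set, and $|Z_j|\le\mu_j$. If $h_j>0$, the minimality of $k_{j+1}$ gives $|\{u\ge k_{j+1}\}|\ge\mu_j/2$. Therefore, for every $j$,
$$h_j^s\mu_j^{1-s/n}\le C\,\mathcal E(k_j,k_{j+1}). \tag{12}$$

## 4. Proof of Theorem 1

We first treat small coefficients.

**Proposition 7.** For every $0<\delta<1-s/n$ there are $\varepsilon_\delta,C_\delta>0$ with the following property. Let $u$ be an $M$-subsolution satisfying (4), with $H_+\in L^{1/(1-\delta)}(\{u>k\})$ for all $k>M$. If
$$\|b\|_{n,1}+\|c\|_{n,\infty}+[d]\le\varepsilon_\delta,$$
then (5) holds with $C=C_\delta$.

*Proof.* Constants may now depend on $\delta$. It suffices to prove (5) with an arbitrary $k_0>M$ in place of $M$, and then let $k_0\downarrow M$. We may assume $\mu_0>0$. Write
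$$\mathcal F=\|f\|_{n,1}+[g]+k_0\big(\|b\|_{n,1}+[d]\big),\qquad\omega=2^{s/n-1}<1,\qquad\langle F\rangle_j=\mu_j^{s/n-1}\int_{Z_j}F .$$

*Step 1: the data.* Let $F\ge0$ have decreasing rearrangement $F^*$. Then
$$\langle F\rangle_j\le\mu_j^{s/n-1}\int_0^{\mu_j}F^*\le\sum_{l>j}\omega^{l-j}\mu_l^{s/n}F^*(\mu_l).$$
Convolution with a geometric sequence is bounded on $\ell^R$ for $0<R\le\infty$. Hence
$$\big\|(\langle F\rangle_j)_j\big\|_{\ell^R}\le C_R\|F\|_{n/s,R}.$$

Apply this to $c^s$ with $R=\infty$, to $b^s$ and $f^s$ with $R=1/s$, and to $d$ and $g$ with $R=1/(s-1)$. We obtain $\langle c^s\rangle_j^{1/s}\le C\varepsilon_\delta$. Since $u\le k_0+\kappa_{j+1}$ on $Z_j$, the numbers
$$\chi_j:=\langle(bu+f)^s\rangle_j^{1/s}+\langle du^{s-1}+g\rangle_j^{1/(s-1)}$$
satisfy
$$\chi_j\le\alpha_j\kappa_{j+1}+\gamma_j,\qquad\sum_j\alpha_j\le C\varepsilon_\delta,\qquad\sum_j\gamma_j\le C\mathcal F, \tag{13}$$
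for suitable $\alpha_j,\gamma_j\ge0$.

*Step 2: one level.* Put
$$E_j=\langle|\nabla u|^p\rangle_j^{1/s},\qquad z_j=\Big(\mu_j^{s/n-1}\int_{\{u>k_j\}}H_+\Big)^{1/(s-1)} .$$
In (11), use (4) and let $\Phi''\uparrow1_{(k_j,k_{j+1})}$. Since $\nabla u=0$ a.e. on each level set of $u$, this gives
$$E_j^s\le C\big(\chi_j^s+h_jz_j^{s-1}\big).$$
By (12) and (4),
$$h_j^s\le C\big(E_j^s+\chi_j^s+h_jz_j^{s-1}\big).$$
Combining these by Young's inequality, we get
$$h_j+E_j\le C(\chi_j+z_j). \tag{14}$$

*Step 3: the higher levels.* By (4) and Hölder's inequality,
$$z_j^{s-1}=\omega z_{j+1}^{s-1}+\langle H_+\rangle_j\le\omega z_{j+1}^{s-1}+\langle c^s\rangle_j^{1/s}E_j^{s-1}+\chi_j^{s-1}.$$
With (14), this gives
$$(1-C\varepsilon_\delta)z_j^{s-1}\le\omega z_{j+1}^{s-1}+C\chi_j^{s-1}.$$

Let $\theta_1=(2^\delta\omega)^{1/(s-1)}<1$, and fix $\theta$ with $\omega^{1/(s-1)}<\theta<\theta_1$. Take the power $1/(s-1)$, using the inequality $(X+X')^{r}\le(1+\eta)X^r+C_{\eta,r}X'^r$ with $\eta$ small. For small $\varepsilon_\delta$ we obtain
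$$z_j\le\theta z_{j+1}+C\chi_j. \tag{15}$$

The integrability of $H_+$ gives $\int_{\{u>k_j\}}H_+=O(\mu_j^\delta)$, that is, $z_j=O(\theta_1^{-j})$. Here the implied constants may depend on $u$. By (13) and (14),
$$(1-C\alpha_j)\kappa_{j+1}\le\kappa_j+C(\gamma_j+z_j).$$
For small $\varepsilon_\delta$ we have $C\sum\alpha_j\le\frac12$, so $\prod_j(1-C\alpha_j)\ge\frac12$. Hence $\kappa_j=O(\theta_1^{-j})$ as well.

Since $\theta^jz_j\to0$, we can iterate (15). Together with (14), this yields
$$h_j\le C\sum_{l\ge j}\theta^{l-j}\chi_l.$$

*Step 4: absorption.* Sum over $j<i$ and use (13):
$$\kappa_i\le C\sum_{l\ge0}\theta^{(l+1-i)_+}(\alpha_l\kappa_{l+1}+\gamma_l). \tag{16}$$
Fix $I\ge0$ and let $X_I=\sup_i\theta^{(i-I)_+}\kappa_i$. This is finite because $\theta<\theta_1$. Multiply (16) by $\theta^{(i-I)_+}$ and use
$$(i-I)_++(l+1-i)_+\ge(l+1-I)_+.$$
We get $X_I\le C\varepsilon_\delta X_I+C\mathcal F$.

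For small $\varepsilon_\delta$, it follows that $\kappa_I\le X_I\le C\mathcal F$, uniformly in $I$. Hence $|\{u>k_0+C\mathcal F\}|\le\mu_I\to0$. ∎

*Proof of Theorem 1.* Let $R<\infty$ and $\varrho=\max\{P,R\}$. For disjoint sets $W_i$,
$$\sum_i\|F1_{W_i}\|_{P,R}^\varrho\le\|F\|_{P,R}^\varrho. \tag{17}$$
Indeed, the distribution functions add. One then uses the superadditivity of $X\mapsto X^{R/P}$ if $R\ge P$, and the reverse Minkowski inequality if $R<P$. Also, $\|F1_{\{t'<t<t''\}}\|_{P,R}$ is continuous in $t''$, by dominated convergence.

Take $\delta$ from (i), decreased if necessary so that $\delta<1-s/n$. Recall that $\|c\|_{n,\infty}\le C_q\|c\|_{n,q}$. Choose times $0=t_0<\dots<t_L=T$ successively. End each time strip when one of $\|b\|_{n,1}$, $C_q\|c\|_{n,q}$, $[d]$, computed on that strip, reaches $\varepsilon_\delta/3$, or when $T$ is reached. By (17), $L$ is bounded in terms of $\delta$ and the quantities listed in the theorem.

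Let $M_0=M$, and suppose that $u\le M_i$ a.e. for $t<t_i$, where $M_i\geq M$. The restriction of $u$ to $\{t<t_{i+1}\}$ is an $M_i$-subsolution. On $\{u>M_i\}$ it satisfies (4) with $b,c,d$ replaced by their restrictions to the strip $\{t_i<t<t_{i+1}\}$. Proposition 7 gives, for $t<t_{i+1}$,
$$u\le M_{i+1}:=M_i+C_\delta\Big(\|f\|_{n,1}+[g]+M_i\big(\|b\|_{n,1}+[d]\big)\Big).$$
After $L$ steps we obtain (5), with a constant that also depends on $\delta$.

It remains to remove this dependence. We now know that $u$ is bounded above. On the finite-measure set $\{u>k\}$, we have $c\in L^r$ for all $r<n$, and $d,g\in L^r$ for all $r<n/s$. So (4) and Hölder's inequality show that $H_+\in L^{1/(1-\delta_0)}(\{u>k\})$, where
$$\delta_0=\tfrac12\Big(\frac1s-\frac1n\Big).$$
Repeating the argument with $\delta=\delta_0$ completes the proof. ∎

## 5. Proof of Theorem 2

### Part (a)

Let $K=\{|v|\le1,\ |y|\le1,\ |t|\le1\}$. For $j\ge1$, use the rescaling (8) with
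$$t_0=T/2,\qquad h_j=1/j,\qquad r_j=\rho^j,\qquad \tau_j=h_j^{2-p}r_j^p,\qquad \mu_j=r_j^N\tau_j^D.$$
Let $K_j$ be the corresponding copy of $K$, so that $|K_j|=|K|\mu_j$. Choose $\rho$ so small that the following hold:

- $\tau_1\le\min\{1,T/4\}$;
- $r_j$ and $\tau_j$ decrease at least by a factor $4$ at each step;
- $h_j/r_j$ and $h_j/\tau_j$ at least double at each step.

Then $K_{j+1}$ lies in the $j$-th copy of $\frac14K$.

Suppose $F$ is supported in $K_1$ and $|F|\le a_j$ on $K_j\setminus K_{j+1}$, with $a_j$ increasing. Set $a_0=0$. Then $|\{|F|>\ell\}|\le|K_j|$ for $\ell\ge a_{j-1}$, so
$$\|F\|_{P,R}^R\le C\sum_j\big(a_j\mu_j^{1/P}\big)^R. \tag{18}$$

Let $U\in C^1$ be supported in $K$ and equal to $1$ on $\frac12K$. Let $u_j$ be its rescalings, and put $u=\sum_ju_j$. On $K_j\setminus K_{j+1}$ we have $u=\sum_{i<j}1/i+O(1/j)$. So $u$ is compactly supported, bounded below and unbounded above.

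The gradients $\nabla u_j$ have disjoint supports. By (9), $\int|\nabla u|^p\le C\sum_j h_j^s\mu_j^{1-s/n}<\infty$, and clearly $u\in L^p$. In each case below, Lemma 4(a) applies in a bounded cylinder containing $K_1$.

**The datum $g$.** Take $U=\zeta(|v|)\varphi(y,t)$, where $\varphi\ge0$ is a smooth cutoff and $\zeta'=-\psi^{1/(p-1)}$ for a suitably normalized $0\le\psi\in C_c^\infty((\frac12,1))$. Then $\Delta_pU$ is bounded, and $Y_\tau U$ is bounded uniformly for $\tau\le1$. By (9),
$$Yu=\Delta_pu+g_0,\qquad|g_0|\le Ch_j^{s-1}\mu_j^{-s/n}\ \text{ on }K_j\setminus K_{j+1}.$$
By (18), $g=|g_0|$ belongs to $L^{n/s,R}$ for every $R>1/(s-1)$.

**The datum $f$.** Take $U=\partial_{v_1}^2W$, where $W$ is smooth, supported in $K$, and equal to $v_1^2/2$ on $\frac12K$. Then
$$Y_\tau U=\partial_{v_1}\big(Y_\tau\partial_{v_1}W+B_\tau e_1\cdot\nabla_xW\big).$$
Hence $Yu_j=\operatorname{div}A_j$ with $|A_j|\le C(h_j/r_j)^{p-1}1_{K_j}$. Summing gives
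$$Yu=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u+\mathbf f\big),\qquad|\mathbf f|\le C(h_j/r_j)^{p-1}\ \text{ on }K_j\setminus K_{j+1}.$$
Thus (4) holds with $f=C|\mathbf f|^{p'/s}$. By (9), $f\le Ch_j\mu_j^{-1/n}$ on $K_j\setminus K_{j+1}$. By (18), $f\in L^{n,R}$ for every $R>1$.

**The coefficients $d$ and $b$.** In the two examples above, choose $M$ with $u+M\ge1$. Then $u+M$ is an $M$-subsolution. It satisfies (4) with the former $g$ in the role of $d$, or with the former $f$ in the role of $b$.

### Part (b)

Define
$$W(t)=\int_0^t\frac\sigma t\,e^{-(t-\sigma)B}\pi_0e^{-(t-\sigma)B^{\mathsf T}}d\sigma,\qquad\varrho(x,t)=W(t)^{-1}x\cdot x .$$
As in Section 2, $W(t)=tG_t\tilde\Gamma_tG_t$, where $\tilde\Gamma_t$ is bounded and uniformly positive definite on $[0,T]$. Also $W'=\pi_0-BW-WB^{\mathsf T}-W/t$. Hence, for some $L>0$,
$$Y\varrho=\frac\varrho t-\frac14|\nabla\varrho|^2,\qquad\Delta\varrho\le\frac Lt,\qquad|\nabla\varrho|^2\le\frac{L\varrho}t,$$
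and $|\{x:\varrho(x,t)<L+1\}|\le Ct^{Q/2}$.

Choose a smooth $\psi$ that equals $1$ on $[0,L]$ and $0$ on $[L+1,\infty)$, has $\psi'<0$ in between, and is convex near $L+1$. Let $\gamma=1/8$. There is $L'$ such that
$$-\psi''\le L'|\psi'|+\frac{\gamma\psi}{L(L+1)}.$$
Indeed, this holds near $L$ and near $L+1$ for any $L'\geq0$, and $|\psi'|$ is bounded below on the rest of $(L,L+1)$.

Put $u=t^{-\gamma}\psi(\varrho)$. Wherever $\psi'(\varrho)\ne0$, we have $\varrho/t\ge\Delta\varrho$. Therefore
$$Yu-\Delta u\le t^{-\gamma}\Big(-\frac{\gamma\psi}t+\big(\tfrac14|\psi'|-\psi''\big)|\nabla\varrho|^2\Big)\le\big(L'+\tfrac14\big)|\nabla\varrho||\nabla u|\le c|\nabla u|,$$
where $c=Ct^{-1/2}1_{\{\varrho<L+1\}}$.

The volume bound gives $|\{c>\ell\}|\le C\ell^{-n}$, so $c\in L^{n,\infty}$. Since $\gamma<Q/4$, it also gives $u,\nabla u\in L^2$, $c|\nabla u|\in L^r$ for some $r>1$, and $\|u(t)\|_1\to0$ as $t\to0$. The support of $u$ is bounded. By Lemma 4(a), $u$ is a $0$-subsolution in a large cylinder, and it is unbounded. ∎

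## 6. Proof of Theorem 3

### A Sobolev inequality

Let
$$s^*=\frac{ns}{n-s}=\frac{pn}{N+p(D-1)}.$$
We claim that every nonnegative $0$-subsolution $w$, with data $A,H$, satisfies
$$\|w\|_{s^*}^s\le C\int\big(|\nabla w|^p+|A|^{p'}+wH_+\big). \tag{19}$$

To see this, use the dyadic levels of $w$ starting from $k_0>0$. We have $\int(w-k_0)_+^{s^*}\le\sum_j\mu_j\kappa_{j+1}^{s^*}$, and
$$\mu_j^{1/s^*}\kappa_{j+1}=\sum_{i\le j}2^{-(j-i)/s^*}\mu_i^{1/s^*}h_i .$$
The inclusion $\ell^s\subset\ell^{s^*}$, Young's convolution inequality and (12) give
$$\|(w-k_0)_+\|_{s^*}^s\le C\sum_jh_j^s\mu_j^{1-s/n}\le C\sum_j\mathcal E(k_j,k_{j+1}).$$
Finally, $\sum_j\min\{(w-k_j)_+,h_j\}\le w$. Letting $k_0\downarrow0$ proves (19).

### Boundedness in the range (6)

Put $\bar p=\max\{2,p\}$. The two inequalities in (6) are equivalent to $s^*\ge2$ and $s^*\ge p$. So (6) says exactly that $s^*\ge\bar p$. To include equality, we start the iteration at a high level, in the spirit of Fusco and Sbordone [15].

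For $k\geq0$ let $\tilde u=(u-k)_+$. Apply the interior chain rule with $\Phi$ approximating $(\cdot-k)_+$, and use $A\cdot\nabla u\ge0$. This gives $Y\tilde u\le\operatorname{div}(1_{\{u>k\}}A)$. Thus, for a smooth cutoff $0\le\eta\le1$,
$$Y(\eta\tilde u)\le\operatorname{div}\big(\eta1_{\{u>k\}}A\big)+\tilde u\,Y\eta-1_{\{u>k\}}A\cdot\nabla\eta .$$
After a time translation, Lemma 4(a) shows that $\eta\tilde u$ is a $0$-subsolution with these data. By (19) and Young's inequality,
$$\|\eta\tilde u\|_{s^*}^s\le C\int_{\operatorname{supp}\eta}\big(|\nabla\tilde u|^p+\tilde u^p|\nabla\eta|^p+\tilde u^2|Y\eta|\big). \tag{20}$$
Next, test the interior chain rule with $\eta^p$ and let $\Phi''\uparrow1_{(k,\infty)}$. After Young's inequality, this gives
$$\int|\nabla\tilde u|^p\eta^p\le C\int\big(\tilde u^p|\nabla\eta|^p+\tilde u^2(|Y\eta|+\eta)\big). \tag{21}$$

Take concentric Euclidean balls $\mathcal B_i$ of radii $\rho(1+2^{-i})$, with $\mathcal B_0$ compactly contained in the domain. For $\ell\ge1$ put
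$$\ell_i=\ell(2-2^{-i}),\qquad I_i=\int_{\mathcal B_i}(u-\ell_i)_+^{\bar p}.$$
The constants below depend on the balls, but not on $\ell$ or $i$. With $\tilde u=(u-\ell_{i+1})_+$, Chebyshev's inequality gives
$$|\mathcal B_i\cap\{u>\ell_{i+1}\}|+\int_{\mathcal B_i}(\tilde u^2+\tilde u^p)\le C^{i+1}I_i .$$

Use (21) to bound $\nabla\tilde u$ on the ball midway between $\mathcal B_{i+1}$ and $\mathcal B_i$. Then use (20) with a cutoff supported in that ball and equal to $1$ on $\mathcal B_{i+1}$. We get $\|\tilde u\|_{L^{s^*}(\mathcal B_{i+1})}^s\le C^{i+1}I_i$. Since $\bar p\le s^*$, Hölder's inequality yields
$$I_{i+1}\le C^{i+1}I_i^{\bar p/s+1-\bar p/s^*}=C^{i+1}I_i^{1+\bar p/n}.$$

By the standard iteration lemma [1, Lemma 3.1], such a sequence tends to $0$ if $I_0$ is below a threshold depending only on $C$ and $\bar p/n$. Since $I_0\to0$ as $\ell\to\infty$, this holds for large $\ell$. Then $u\le2\ell$ a.e. on the ball of radius $\rho$.

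### Counterexample for $p>2+4/(Q-N)$

This condition says that $p>2$ and $\epsilon:=D-p/(p-2)>0$. On $\{|v|<1\}$ put
$$U=L\,\phi_+^\gamma,\qquad\phi=2+v_1-|y|^2-t^2,\qquad\gamma=\frac{p-1}{p-2}.$$
The support of $U$ is bounded, so $Y_\tau U\le CL\phi_+^{\gamma-1}$ for $\tau\le1$. A direct computation gives $\Delta_pU=L^{p-1}\gamma^p\phi_+^{\gamma-1}$. For large $L$, therefore, $Y_\tau U\le\Delta_pU$ for all $\tau\le1$.

Let $u_j$ be the rescaling (8) with $r=1$, $\tau=4^{-j}$, $h=\tau^{-1/(p-2)}$ and $t_0=2^{-j}$. For $j\ge3$ the time supports are disjoint, and
$$\int\big(u_j^p+|\nabla u_j|^p\big)+\sup_t\int u_j^2\,dx\le C4^{-j\epsilon}.$$
Hence $u=\sum_{j\ge3}u_j$ is a subsolution on $\{|v|<1\}$ in the stated class. Each $u_j$ is continuous and $u_j(0,2^{-j})\to\infty$. So $u$ is essentially unbounded near the origin.

### Counterexample for $1<p<2N/(N+2)$

Now $\epsilon:=N-2p/(2-p)>0$. Let
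$$\zeta(v)=\int_{|v|}^\infty\big(\sigma(1-\sigma)_+\big)^{1/(p-1)}d\sigma .$$
Then $|\nabla\zeta|^{p-2}\nabla\zeta=-v(1-|v|)_+$. So $\Delta_p\zeta$ is bounded. As $|v|\uparrow1$, we have $\Delta_p\zeta\to1$ and $\nabla\zeta\to0$. Since $\zeta>0$ in the open unit ball, for each $a>0$ there is $C_a$ with
$$a|\nabla\zeta|-C_a\zeta\le\Delta_p\zeta\quad\text{a.e.} \tag{22}$$

For $|t|<1/(2L)$ put
$$U=\zeta(v)\phi_+^\gamma,\qquad\phi=1-|y|^2-Lt,\qquad\gamma=\frac1{2-p}.$$
With $C$ independent of $L$,
$$YU\le\phi_+^{\gamma-1}\big(C|\nabla\zeta|-\gamma(L-C)\zeta\big),\qquad\Delta_pU=\phi_+^{\gamma-1}\Delta_p\zeta .$$
By (22), $YU\le\Delta_pU$ for large $L$.

Let $r_j=4^{-j}$ and
$$u_j(x,t)=r_j^{-p/(2-p)}\,U\big(r_j^{-1}(x-2^{-j}e^{-tB}e_1),\,t\big).$$
These are subsolutions, by (9) with $\tau=1$ and the translation invariance from Section 2. On the support of $u_j$ we have $|e^{tB}x-2^{-j}e_1|\le C4^{-j}$. So the supports are disjoint for $j\ge j_0$, with $j_0$ large. Moreover,
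$$\int\big(u_j^p+|\nabla u_j|^p\big)+\sup_t\int u_j^2\,dx\le Cr_j^{\epsilon}.$$
Hence $\sum_{j\ge j_0}u_j$ is a subsolution in the stated class, and it is essentially unbounded near the origin. ∎

## References

1. M. Hou, *Boundedness of weak solutions to degenerate Kolmogorov equations of hypoelliptic type in bounded domains*, arXiv:2407.00800.
2. H. Dietert, L. Niebel, R. Zacher, *Nonlinear kinetic diffusion equations with $p$-growth*, arXiv:2605.18521.
3. A. Pascucci, S. Polidoro, *The Moser's iterative method for a class of ultraparabolic equations*, Commun. Contemp. Math. 6 (2004).
4. C. Cinti, A. Pascucci, S. Polidoro, *Pointwise estimates for a class of non-homogeneous Kolmogorov equations*, Math. Ann. 340 (2008).
5. F. Anceschi, S. Polidoro, M. A. Ragusa, *Moser's estimates for degenerate Kolmogorov equations with non-negative divergence lower order coefficients*, arXiv:1901.07345.
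6. F. Anceschi, A. Rebucci, *A note on the weak regularity theory for degenerate Kolmogorov equations*, arXiv:2107.04441.
7. P. Auscher, *Fundamental solutions to Kolmogorov-Fokker-Planck equations with unbounded lower order terms*, arXiv:2611.02886.
8. G. Sakellaris, *Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces*, arXiv:2005.14086.
9. L. Niebel, L. Valentini, *Sharp kinetic trace theory*, arXiv:2607.24708.
10. J. Guerand, C. Mouhot, *Quantitative De Giorgi methods in kinetic theory*, J. Éc. polytech. Math. 9 (2022).
11. V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.
12. D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, *Sobolev inequalities in disguise*, Indiana Univ. Math. J. 44 (1995).
13. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
14. E. Lanconelli, S. Polidoro, *On a class of hypoelliptic evolution operators*, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994).
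15. N. Fusco, C. Sbordone, *Local boundedness of minimizers in a limit case*, Manuscripta Math. 69 (1990).
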